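\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eu}{\mathrm{e}}

\title{Optimal Semi-Oblivious Routing with Polynomially Many Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In semi-oblivious routing, each pair of vertices receives a list of candidate
paths in advance, and only the rates on these paths may depend on the demand.
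Hajiaghayi, Kleinberg and Leighton (SODA 2007) showed that lists of polynomial
size cannot be $o(\log n/\log\log n)$-competitive for congestion in undirected
graphs. The best known upper bound was $O(\log n)$, which oblivious routing
attains without adapting any rates.

\medskip
We close this gap. Every undirected graph with arbitrary capacities has
polynomial-size lists that are $O(\log n/\log\log n)$-competitive, so in the
worst case semi-oblivious routing is asymptotically stronger than oblivious
routing. With $m$ edges of unit capacity, a pair needs only $m^{o(1)}$ paths per
unit of its minimum cut. We also determine the value of longer lists: for every
$\alpha\ge n^{10}$, the optimal ratio with $\alpha$ paths per pair is
$\Theta(1+\log n/\log\log\alpha)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The routes in a communication network usually have to be installed before the
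traffic is known. A standard measure of the resulting loss is the
\emph{competitive ratio}. It compares the congestion on the installed routes with
the least congestion possible for the same traffic, in the worst case over all
traffic patterns. In \emph{oblivious routing}, each pair of vertices commits to
its paths and to the fraction of its traffic that each path carries. For
undirected graphs with $n$ vertices, the optimal ratio in this model is
$\Theta(\log n)$~\cite{BL97,MMVW97,Rac08}.

Changing the rates on existing paths is much easier than installing new paths.
Hajiaghayi, Kleinberg and Leighton~\cite{HKL07} therefore introduced
\emph{semi-oblivious routing}, in which each pair commits only to a polynomially
long list of paths, and the rates are optimized once the traffic is known. This
approach performs well in wide-area traffic engineering~\cite{KYY18}. Its
worst-case power, however, has remained undetermined. Hajiaghayi et al.\ proved a
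lower bound of $\Omega(\log n/\log\log n)$, even for grids and series-parallel
graphs. To our knowledge, the best upper bound for general graphs was the
$O(\log n)$ inherited from oblivious routing. In particular, it was not known
whether adapting the rates improves the optimal ratio by more than a constant
factor.

\subsection{Our Contributions}

We show that it does, and that the lower bound of~\cite{HKL07} is tight.

\subsubsection{Problem Description.}
Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges and
capacities $c_e>0$. We consider simple graphs with arbitrary capacities, and
loopless \emph{multigraphs}, whose capacities are always $1$. In a multigraph,
$\cut(s,t)$ is the size of a minimum $s$--$t$ cut.

A \emph{demand} assigns a number $d(s,t)\ge0$ to each pair of distinct vertices.
A \emph{flow} $f$ assigns a weight $f_P\ge0$ to each simple path $P$ with at
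least one edge. It routes $d$ if, for each pair, the $s$--$t$ paths have total
weight $d(s,t)$. Its \emph{congestion} is $\max_e\sum_{P\ni e}f_P/c_e$. A flow of
congestion at most $1$ is \emph{feasible}, and so is the demand that it routes.

A \emph{path system} $\cP$ gives each pair a nonempty list $\cP(s,t)$ of simple
$s$--$t$ paths. It is \emph{$\alpha$-sparse} if all lists have size at most
$\alpha$. It is \emph{$\rho$-competitive} if every feasible demand can be routed
on the listed paths with congestion at most $\rho$. Let $\rho(n,\alpha)$ be the
least $\rho$ such that every $n$-vertex capacitated graph has an $\alpha$-sparse
$\rho$-competitive path system.

\subsubsection{Our Results.}
Our main theorem goes below the logarithmic barrier with short lists.

\begin{theorem}\label{thm:main}
Every multigraph with $m\ge4$ edges has an $O(\log m/\log\log m)$-competitive
path system $\cP$ with
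$|\cP(s,t)|\le \cut(s,t)\cdot 2^{O((\log m)^{0.995})}$ for all $s,t$.
\end{theorem}

A single pair can ask for $\cut(s,t)$ units of flow, so every $\rho$-competitive
system has $|\cP(s,t)|\ge\cut(s,t)/\rho$. The list sizes are thus optimal up to a
factor $m^{o(1)}$. When the degrees are bounded, they are $n^{o(1)}$.

Our second theorem allows arbitrary capacities and covers every list size from
$n^{10}$ upward.

\begin{theorem}\label{thm:tradeoff}
For all $n\ge2$ and $\alpha\ge n^{10}$, we have
$\rho(n,\alpha)=\Theta\bigl(1+\frac{\log n}{\log\log\alpha}\bigr)$.
\end{theorem}

So the optimal ratio for polynomial lists is $\Theta(\log n/\log\log n)$, and
quasi-polynomial lists are no better. Lists of size $\exp(n^{\varepsilon})$ give
ratio $\Theta(1/\varepsilon)$. Both theorems assert that good path systems exist;
we do not give a polynomial-time algorithm for finding them. Once the system is
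fixed, the rates are found by linear programming.

One step of the proof also shows that an oblivious routing can be sparsified at a
constant loss.

\begin{theorem}\label{thm:sample}
Take a $\rho$-competitive oblivious routing of a multigraph with $m\ge2$ edges,
and draw $\lceil c\log^3m\rceil\cdot\cut(s,t)$ independent paths from it for each
pair, where $c$ is a large constant. With probability at least $1-3/m^3$, the
resulting path system is $O(\rho)$-competitive.
\end{theorem}

\subsection{Related work}

Oblivious routing began with the hypercube scheme of Valiant and
Brebner~\cite{VB81}. R\"acke obtained a polylogarithmic ratio for all undirected
graphs~\cite{Rac02}, and later the optimal ratio $O(\log n)$~\cite{Rac08} by a
reduction to tree embeddings of metrics~\cite{FRT04}. Recent work attains this
ratio with spanning trees~\cite{Haj26} and with a single electrical
routing~\cite{GHRS26}. All of these schemes are subject to the $\Omega(\log n)$
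lower bound for oblivious routing.

Besides~\cite{HKL07}, the closest work is that of Zuzic, Haeupler and
Roeyskoe~\cite{ZHR23}, who study very short lists. They prove that sampling
$a+\cut(s,t)$ paths per pair from an oblivious routing loses a factor
$O(\log^2n\,(a+n^{O(1/a)}))$ against that routing. Theorem~\ref{thm:sample}
analyzes the same construction with more samples and removes this loss. Their
union bound ranges over demands, while ours ranges over sparse solutions of the
dual program.

We use three further ideas from the literature. The first is the exchange of
congestion for length, due to R\"acke~\cite{Rac08} and made abstract by Andersen
and Feige~\cite{AF09}. The second is the random-shift partition of Miller, Peng
and Xu~\cite{MPX13}. Its tradeoff between cluster radius and cut probability is
constant on average over all scales, as shown by Kyng, Probst Gutenberg and
Rieder~\cite{KPR25}. Haeupler and Wajc~\cite{HW16} and Czumaj and
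Davies~\cite{CD21} had earlier exploited a random choice of scale in radio
networks. We use a variant of these partitions based on exponential clocks
(cf.~\cite{BNS13}). The third is oblivious routing between a set of terminals,
whose ratio depends only on the number of terminals~\cite{CLLM10,EGK14}.

\section{Technical Overview}\label{sec:overview}

\subsection{From All Demands to a Known Distribution}

By duality, we face an adversary who picks edge lengths $\ell$ and a feasible
flow $f$. We pay, for each unit of $f$, the length of the shortest listed path
between its endpoints. The minimax theorem lets us assume that $(\ell,f)$ comes
from a known distribution. After subdividing edges, each edge has expected length
at most $1$. We then aim for expected cost $O(m\log m/\log\log m)$.

The minimax theorem returns a random path system. We let each pair draw a few
independent lists from it. Lengths that hurt only a little demand can be
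approximated by lengths on few edges. There are few such approximations, so a
union bound applies.

\subsection{Saving a Factor of \texorpdfstring{$\log w$}{log w} with Waypoints}

The logarithm in oblivious routing is a sum over the scales $1,2,4,\dots$ of a
hierarchical partition. We keep only a randomly shifted set of scales with
consecutive ratio $w$, which divides this sum by $\log w$. To get from one kept
scale to the next, we follow the adversary's own path from cluster center to
cluster center. The centers visited can be named with $O(w^3)$ bits, however fast
the graph grows. Listing all possibilities gives ratio $O(\log m/\log w)$ with
lists of size $2^{O(w^3\log m)}$. This is superpolynomial whenever the ratio is
$o(\log m)$.

\subsection{Shortening the Lists}

We take $w$ to be a small power of $\log m$ and follow the adversary's path at
only a small fraction of the scales. The scales are grouped into \emph{blocks}.
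By default, all sources in a cluster cross a block along a shared random
\emph{route}, which takes few bits. The routes of one block have small
congestion. The difficulty is that routes of many different blocks may use the
same long edge, so that we pay for it many times.

We turn such overlaps to our advantage. In the few blocks where its route is
unusually long, a source follows the adversary's path. Now suppose that much of
the length inside a cluster lies on edges that are also used by short routes of
much later blocks. Each of these routes accounts for little of that length, so
there must be many of them. A source in the cluster can then find one by
sampling, join it, and skip all the blocks in between. We call this a
\emph{jump}. Where no jump is available, an edge is essentially paid for only in
the last few blocks that use it heavily.

\section{Preliminaries}\label{sec:prelims}

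Logarithms are to base $2$. Until Section~\ref{sec:tradeoff}, $G$ is a multigraph
and $L:=\log m$. We write $\dist$ for distance measured in edges. Every feasible
flow satisfies $\sum_{P\ni v}f_P\le\deg(v)$ for all $v$.

\subsection{Length Functions}

A \emph{scenario} is a pair $(\ell,f)$, where $\ell\in\mathbb{R}_{\ge0}^E$ and
$f$ is a feasible flow. The length $\ell(Q)$ of a walk counts edges with
multiplicity. If $f$ routes $d$, we put
\[
\cost(\cP;\ell,f):=\sum_{\{s,t\}}d(s,t)\min_{Q\in\cP(s,t)}\ell(Q).
\]
The next statement is LP duality for minimum congestion on the paths of $\cP$.

\begin{lemma}\label{lem:dual}
$\cP$ is $\rho$-competitive if and only if
$\cost(\cP;\ell,f)\le\rho\cdot\ell(E)$ for every scenario.
\end{lemma}

\subsection{Oblivious Routing Between Terminals}

\begin{theorem}[{\cite[Corollary 4]{CLLM10}, \cite[Section 6.1]{EGK14}}]
\label{thm:steiner}
Let $T$ be a set of at least two vertices in a connected undirected capacitated
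graph. There are distributions $\nu_{aa'}$ over simple $a$--$a'$ paths, for
$a,a'\in T$, such that routing any feasible demand between vertices of $T$
according to $\nu$ has congestion $O(\log|T|)$.
\end{theorem}

The case $T=V$ is R\"acke's theorem. We apply Theorem~\ref{thm:steiner} to a
disconnected graph one component at a time, and let $\nu_{aa}$ be the trivial
path.

\subsection{Random Partitions}

Fix $\beta>0$, and draw independent exponential variables $(X_z)_{z\in V}$ of
mean $1$. The \emph{center} $z(v)$ of a vertex $v$ is the vertex $z$ that
minimizes $X_z\eu^{\beta\dist(v,z)}$. Thus
\begin{equation}\label{eq:softmax}
\Pr[z(v)=z]=\frac{\eu^{-\beta\dist(v,z)}}{\Psi_v(\beta)},\qquad\text{where }
\Psi_v(\beta):=\sum_{y\in V}\eu^{-\beta\dist(v,y)}\in[1,n].
\end{equation}
Let $r_v(\beta):=\E[\dist(v,z(v))]$ and $Z(v,r):=\{z(u):\dist(u,v)\le r\}$. The
following properties are the analogues of those in~\cite{MPX13,KPR25}.

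\begin{lemma}\label{lem:partition}
For every vertex $v$, the following hold.
\begin{enumerate}[(i)]
\item $\Pr[z(u)\ne z\mid z(v)=z]\le2\beta$ for every neighbor $u$ of $v$ and
every $z$.
\item $\Pr[|Z(v,r)|>a]\le(1-\eu^{-2\beta r})^a$ for every $r\ge0$ and integer
$a\ge1$.
\item $\sum_{j\ge1}2^{-j}r_v(2^{-j})\le2\ln n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p_y:=\eu^{\beta(\dist(v,z)-\dist(v,y))}$. Then $z(v)=z$ exactly when
$X_y>p_yX_z$ for all $y\ne z$, which has probability $1/(1+\sum_{y\ne z}p_y)$. If
$X_y>\eu^{2\beta}p_yX_z$ for all $y\ne z$, then also $z(u)=z$. The probability of
this stronger event is smaller by a factor of at most $\eu^{2\beta}$.

(ii) View the variables $Y_z:=X_z\eu^{\beta\dist(v,z)}$ as the first arrivals of
independent Poisson processes. Let $T_1<T_2<\cdots$ be the arrivals of their
superposition. By the triangle inequality, each $z\in Z(v,r)$ has
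$Y_z\le\eu^{2\beta r}T_1$. So $|Z(v,r)|>a$ implies
$T_1\ge\eu^{-2\beta r}T_{a+1}$. The ratio $T_1/T_{a+1}$ is distributed as the
minimum of $a$ independent uniform variables on $[0,1]$, which gives the bound.

(iii) The function $\ln\Psi_v$ is convex with derivative $-r_v$. Hence
$\beta r_v(\beta)\le2(\ln\Psi_v(\beta/2)-\ln\Psi_v(\beta))$, and the sum
telescopes.
\end{proof}

\subsection{Concentration Bounds}

We need two standard lower-tail bounds. The first is a Chernoff bound, and the
second follows in the same way from $\eu^{-x}\le1-x+x^2/2$ for $x\ge0$.

\begin{lemma}\label{lem:tails}
Let $X=\sum_iX_i$ be a sum of independent nonnegative random variables, with mean
$\mu>0$. Then \emph{(i)} $\Pr[X\le\mu/2]\le\exp(-\mu/8)$ if all $X_i\le1$, and
\emph{(ii)} $\Pr[X\le\mu/2]\le\exp(-\mu^2/(8\sum_i\E[X_i^2]))$.
\end{lemma}

\section{Reduction to a Known Distribution}\label{sec:reduction}

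This section proves Theorem~\ref{thm:sample} and reduces Theorem~\ref{thm:main}
to a statement about random scenarios.

\begin{lemma}\label{lem:sampling}
Let $m\ge2$ and $\rho\ge1$. Let $\cS$ be a random $\alpha$-sparse path system
with $\E[\cost(\cS;\ell,f)]\le\rho\,\ell(E)$ for every scenario. Let $N$ be an
integer with $N\ge cL^2\log(\alpha m)$, where $c$ is a large constant.
Independently for each pair, let $\cP(s,t)$ be the union of $N\cdot\cut(s,t)$
independent copies of $\cS(s,t)$. Then $\cP$ is $O(\rho)$-competitive with
probability at least $1-3/m^3$.
\end{lemma}

\begin{proof}
Put $\phi_\ell(s,t):=\E[\min_{Q\in\cS(s,t)}\ell(Q)]$, which is concave in $\ell$.
For a sequence $B$ of $r$ edges, let $\ell_B(e)$ be the multiplicity of $e$ in
$B$ divided by $r$. Say that a pair \emph{fails on $B$} if
$\min_{Q\in\cP(s,t)}\ell_B(Q)>2\phi_{\ell_B}(s,t)$. Pairs fail independently,
each with probability at most $2^{-N\cut(s,t)}$ by Markov's inequality. Let $T_B$
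be the sum of $\cut(s,t)$ over the failing pairs. Then
$\E[2^{NT_B/2}]\le(1+2^{-N/2})^{n^2}\le2$, so $\Pr[T_B>8rL/N]\le2m^{-4r}$. There
are $m^r$ sequences of length $r$. Hence, with probability at least $1-3/m^3$,
\begin{equation}\label{eq:fewfail}
T_B\le 8|B|L/N\qquad\text{for every nonempty sequence }B.
\end{equation}

Fix a system $\cP$ satisfying \eqref{eq:fewfail}, and a scenario with $\ell(E)=1$
and demand $d$. For $y\in\{2^{-1},\dots,2^{-\lceil L\rceil}\}$, let \emph{class
$y$} consist of the pairs whose shortest listed path has length in $(y,2y]$. The
total demand is at most $m$, so pairs in no class contribute at most $1$ to the
cost.

For class $y$, let $B$ consist of $r:=\lceil8\ln(2\alpha Nm)/y\rceil$ independent
edges drawn from the distribution $\ell$. A pair in the class has at most
$\alpha Nm$ listed paths. By Lemma~\ref{lem:tails}(i), with probability at least
$1/2$ all of them have $\ell_B$-length at least $y/2$. Using concavity of $\phi$,
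we get
\[
\frac y4\le\E_B\Bigl[\min\Bigl\{\frac y2,\min_{Q\in\cP(s,t)}\ell_B(Q)\Bigr\}\Bigr]
\le2\phi_\ell(s,t)+\frac y2\Pr_B[\{s,t\}\text{ fails on }B].
\]
Multiply by $8d(s,t)$ and sum over the class, using $d(s,t)\le\cut(s,t)$ and
\eqref{eq:fewfail}. The class costs at most
$16\sum d(s,t)\phi_\ell(s,t)+32yrL/N$, and the last term is $O(1/L)$. Summing
over the classes gives cost at most $16\rho+O(1)$, and Lemma~\ref{lem:dual}
applies.
\end{proof}

Theorem~\ref{thm:sample} is the case $\alpha=1$. The next proposition is proved
in Sections~\ref{sec:waypoints} and~\ref{sec:short}.

\begin{proposition}\label{prop:core}
Let $m$ be sufficiently large, and let $w$ be a power of $2$ with
$L^{1/200}/2\le w\le m^{1/4}$. Consider a finitely supported random scenario with
$\E[\ell(e)]\le1$ for all $e$. Suppose that all flow paths have both endpoints in
a fixed set $S$ with $\sum_{s\in S}\deg(s)\le2\sqrt m$. Then some $\alpha$-sparse
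path system has expected cost $O(mL/\log w)$, where
\begin{enumerate}[(a)]
\item $\alpha=2^{O(w^3L)}$ in general, and
\item $\alpha=2^{O(L/w)}$ if $w\le L^{1/200}$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:multi}
Let $G_0$ be a multigraph with $m_0$ edges. Let $m:=3m_0^2$, and let $L,w,\alpha$
be as in Proposition~\ref{prop:core}. Then $G_0$ has an $O(L/\log w)$-competitive
path system with $|\cP(s,t)|=O(\alpha L^2\log(\alpha m))\cdot\cut(s,t)$.
\end{corollary}

\begin{proof}
Take any finitely supported distribution over the scenarios of $G_0$ with total
length $m_0^2$. Subdivide each edge $e$ into at least $\max\{1,\E[\ell(e)]\}$
edges, using exactly $m$ edges in all, and split $\ell(e)$ evenly among them.
This preserves feasible flows, and the simple paths between original vertices
along with their lengths. Proposition~\ref{prop:core} with $S=V(G_0)$ gives an
$\alpha$-sparse system for $G_0$ of expected cost $O(m_0^2L/\log w)$.

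There are finitely many path systems, and the cost is continuous on the compact
set of scenarios with total length $m_0^2$. By the minimax theorem, some random
$\alpha$-sparse system has expected cost $O(L/\log w)\cdot\ell(E)$ in every
scenario. Now apply Lemma~\ref{lem:sampling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Corollary~\ref{cor:multi} with part (b), taking $w$ to be the largest power
of $2$ not exceeding $L^{1/200}$. If the number of edges is bounded, list all
simple paths.
\end{proof}

\section{Routing Through Waypoints}\label{sec:waypoints}

We now set up the construction and prove Proposition~\ref{prop:core}(a). Put
$W:=w^5$. Since $w\ge L^{1/200}/2$ and $m$ is large, $2^{\Omega(w)}$ exceeds any
fixed polynomial in $L$ and $w$.

\subsection{Levels and Good Paths}

Choose $U$ uniformly from $\{1,\dots,\log w\}$. For each \emph{level}
$i=0,\dots,I$, where $I:=\lceil L\rceil$, put $\Delta_i:=2^Uw^i$ and draw an
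independent random partition with $\beta=1/\Delta_i$. We write $z_i(v)$ and
$Z_i(v,r)$ for its centers. All these choices are independent of the scenario.
Define
\[
\Lambda_i:=\sum_{v\in V}\deg(v)\,\frac{1+r_v(1/\Delta_i)}{\Delta_i}.
\]
A given power of $2$ is among the $\Delta_i$ with probability at most $1/\log w$.
So Lemma~\ref{lem:partition}(iii) gives
\begin{equation}\label{eq:lambda}
\E\Bigl[\sum_i\Lambda_i\Bigr]=O(mL/\log w).
\end{equation}

Call a vertex $s$ \emph{tame} if the following hold at every level $i$:
\begin{enumerate}[(T1)]
\item $\dist(v,z_i(v))\le4L\Delta_i$ for all $v\in V$;
\item $|Z_i(s,w\Delta_i)|\le\eu^{3w}$ and $|Z_i(s,2W\Delta_i)|\le\eu^{5W}$;
\item $|Z_i(s,w^{-w/2}\Delta_i)|=1$.
\end{enumerate}
Call a path $P$ \emph{good} if each of its two orientations $(v_0,\dots,v_{|P|})$
has the following property. The \emph{source} $v_0$ is tame, and
$|Z_i(v_{a\Delta_i},\Delta_i)|\le w$ for all levels $i$ and all integers
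$0\le a<W$ with $a\Delta_i\le|P|$.

\begin{claim}\label{clm:good}
A fixed path is good with probability at least $1-1/L$.
\end{claim}

\begin{proof}
By \eqref{eq:softmax}, (T1) fails with probability at most
$(I+1)n^2\eu^{-4L}\le1/m$. There are $O(LW)$ other conditions, and by
Lemma~\ref{lem:partition}(ii) each fails with probability $2^{-\Omega(w)}$.
\end{proof}

\subsection{Shadows and Steps}

For all $a,a'\in V$, fix a path $\pi(a,a')$ with $\dist(a,a')$ edges, where
$\pi(a',a)$ is the reverse of $\pi(a,a')$. Write $\ell[a,a']:=\ell(\pi(a,a'))$.
Its expectation over the scenario is at most $\dist(a,a')$. A sequence of
vertices, called \emph{waypoints}, describes the walk that joins consecutive
waypoints by these paths. For an $s$--$t$ path $P$, define
\[
\Gamma(P):=\ell[s,z_0(s)]+\ell[t,z_0(t)]
+\sum_{i\le I}\sum_{uv\in P}\ell[z_i(u),z_i(v)]
+\sum_{i<I}\sum_{v\in P}\frac{\ell[z_i(v),z_{i+1}(v)]}{\Delta_{i+1}}.
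\]

\begin{lemma}\label{lem:gamma}
$\E[\sum_Pf_P\Gamma(P)]=O(mL/\log w)$.
\end{lemma}

\begin{proof}
By feasibility, $\sum_Pf_P\Gamma(P)$ is at most
\[
\sum_{s\in S}\deg(s)\ell[s,z_0(s)]+\sum_{i\le I}\sum_{uv\in E}\ell[z_i(u),z_i(v)]
+\sum_{i<I}\sum_{v\in V}\frac{\deg(v)\ell[z_i(v),z_{i+1}(v)]}{\Delta_{i+1}}.
\]
This bound does not involve $f$. So averaging over the scenario lets us replace
$\ell[\cdot,\cdot]$ by $\dist(\cdot,\cdot)$. Condition on $U$. The first sum has
expectation $O(\sqrt m\,wL)=O(m)$, because $r_s(1/\Delta_0)\le2\Delta_0\ln n$ by
Lemma~\ref{lem:partition}(iii). For an edge $uv$, Lemma~\ref{lem:partition}(i)
gives
\[
\E[\dist(z_i(u),z_i(v))]\le\frac2{\Delta_i}\bigl(r_u(1/\Delta_i)+1+r_v(1/\Delta_i)\bigr).
\]
So the second sum has expectation at most $2\sum_i\Lambda_i$. The same holds for
the third, by the triangle inequality through $v$. Now use \eqref{eq:lambda}.
\end{proof}

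Let $P=(v_0,\dots,v_{|P|})$ be a good path from $s$ to $t$. Let $J(P)$ be the
largest $i$ with $\Delta_i\le|P|$, or $0$ if there is none. Then $J(P)<I$ and
$|P|<w\Delta_{J(P)}$.

The \emph{level-$i$ shadow of $P$ up to $v_p$} is obtained from the waypoint
sequence $z_i(v_0),\dots,z_i(v_p)$ by erasing loops. Its length is at most
$\sum_{uv\in P}\ell[z_i(u),z_i(v)]$. If $p\le a\Delta_i$ for an integer
$1\le a\le W$, then it has at most $aw$ waypoints, all in $Z_i(s,a\Delta_i)$.

For $i<J(P)$, \emph{step $i$ of $P$} is the following walk from $z_i(s)$ to
$z_{i+1}(s)$. Choose $0\le p<\Delta_{i+1}$ to minimize
$\ell[z_i(v_p),z_{i+1}(v_p)]$. Follow the level-$i$ shadow up to $v_p$, go to
$z_{i+1}(v_p)$, and follow the level-$(i+1)$ shadow up to $v_p$ in reverse. A
minimum is at most an average, so the steps of $P$ have total length at most
$2\Gamma(P)$. Step $i$ has at most $2w^2$ waypoints, all in
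$Z_i(s,w\Delta_i)\cup Z_{i+1}(s,w\Delta_{i+1})$.

\subsection{Menus and Itineraries}

The following terms keep track of how many paths must be listed. Let $s$ be tame.
An \emph{option at $(s,i)$} consists of a level $j>i$ and a probability
distribution on walks from $z_i(s)$ to $z_j(s)$. A \emph{menu} is a finite set of
options that is chosen independently of the scenario. Each $(s,i)$ will have
three menus, some of which may be empty.

Now fix the scenario. Suppose that an option in a menu $\mathcal{M}$ yields a
walk of length at most $y$ with probability at least $p>0$. We call this a
\emph{move} of \emph{cost} $y$ that uses $\log(3|\mathcal{M}|/p)$ \emph{bits}. An
\emph{itinerary} for an oriented good path $P$ is a sequence of moves for its
source that leads from level $0$ to level $J(P)$. Costs and bits add up along an
itinerary.

\begin{lemma}\label{lem:itinerary}
Suppose that both orientations of every good flow path always have itineraries of
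at most $B$ bits. Suppose also that the total cost of these itineraries, weighted
by $f$, has expectation $O(mL/\log w)$. Then some $2^{O(B+w^3+\log L)}$-sparse
path system has expected cost $O(mL/\log w)$.
\end{lemma}

\begin{proof}
For tame $s$ and $t$, consider the following trial. Choose $J\in\{0,\dots,I\}$
uniformly. Starting at $(s,0)$, repeatedly choose one of the three menus
uniformly, choose an option in it uniformly, and sample a walk from that option,
until level $J$ is reached. Do the same for $t$. Join $z_J(s)$ to $z_J(t)$ by a
uniformly random sequence of at most $w^2$ waypoints in $Z_J(s,w\Delta_J)$. Add
$\pi(s,z_0(s))$ and $\pi(z_0(t),t)$, and shorten the resulting walk to a simple
$s$--$t$ path. The trial is abandoned if a choice is impossible or level $J$ is
overshot. It makes no use of the scenario.

Let $P$ be a good $s$--$t$ flow path. Its whole level-$J(P)$ shadow is one of the
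possible joining sequences. Thus, with probability at least
$p_0:=2^{-2B-O(w^3)}/(I+1)$, the trial returns a path whose length is at most
$\Gamma(P)$ plus the costs of the two itineraries. Let $\cP(s,t)$ contain the
results of $\lceil L/p_0\rceil$ independent trials. For every pair, tame or not,
also add one independent path from R\"acke's oblivious routing.

Given the scenario, the probability that $P$ is not good or that all its trials
fail is at most $1/L+\eu^{-L}\le2/L$. In that event we use the added path. By
independence and Theorem~\ref{thm:steiner}, this contributes at most
$(2/L)\cdot O(L)\,\ell(E)$ in expectation. The remaining cost is bounded by the
hypothesis and Lemma~\ref{lem:gamma}. As $\cP$ is independent of the scenario,
some outcome of $\cP$ does at least as well as the average.
\end{proof}

The \emph{step menu} at $(s,i)$, for $i<I$, consists of all walks from $z_i(s)$
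to $z_{i+1}(s)$ given by at most $2w^2$ waypoints in
$Z_i(s,w\Delta_i)\cup Z_{i+1}(s,w\Delta_{i+1})$. By (T2), each step of a good
path is a move that uses $O(w^3)$ bits.

\begin{proof}[Proof of Proposition~\ref{prop:core}(a)]
Let each itinerary consist of the steps of its path. It uses $O(w^3L)$ bits and
costs at most $2\Gamma(P)$. Apply Lemmas~\ref{lem:gamma} and~\ref{lem:itinerary}.
\end{proof}

\section{Subpolynomial Lists}\label{sec:short}

This section proves Proposition~\ref{prop:core}(b), so assume $w\le L^{1/200}$.
We use the parameters
\[
W=w^5,\qquad b:=W^4,\qquad g:=W^5,\qquad q:=W^{16},\qquad k:=W^{22}.
\]
A block will span $b$ levels, a jump will skip at least $q$ blocks, and a phase
will span $k$ blocks.

\subsection{The Route and Jump Menus}\label{sec:menus}

Nothing in this subsection depends on the scenario. Choose $o$ uniformly from
$\{0,\dots,b-1\}$, independently of everything else, and \emph{mark} the levels
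$i\equiv o\pmod b$. A \emph{block} is the range between two consecutive marked
levels. A \emph{node} at a marked level $i$ is a maximal set of vertices that
have the same center $z_j$ at every marked level $j\ge i$. We regard nodes at
different levels as distinct, and write $z(C)$ for the common level-$i$ center of
a node $C$. If $i+b\le I$, the \emph{parent} of $C$ is the node at level $i+b$
that contains it.

A node $C$ with parent $D$ is \emph{large} if it contains a tame vertex and
$|C|\ge2^{-g}|D|$, and \emph{small} otherwise. A node has at most $2^g$ large
children, and a tame vertex lies in at most $(\log n)/g$ small nodes.

Let $C$ be a large node at level $i$ with parent $D$. Put $i^-:=i+w$ and
$i^+:=i+b-w$. Fix a tame $s_C\in C$, and define
\[
z^-(C):=z_{i^-}(s_C),\qquad
K(C):=\bigcup_{j\in\{i^-\}\cup\{i^+,\dots,i+b\}}Z_j(s_C,2W\Delta_j).
\]
By (T2), $|K(C)|\le(w+2)\eu^{5W}$.

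\begin{claim}\label{clm:local}
Every $s\in C$ satisfies $z_{i^-}(s)=z^-(C)$, and
$Z_j(s,W\Delta_j)\subseteq K(C)$ for each $j$ in the union above. If $s$ is tame,
then $D$ contains all vertices within distance $W\Delta_{i^+}$ of $s$.
\end{claim}

\begin{proof}
By (T1), $\dist(s,s_C)\le8L\Delta_i\le w^{-w/2}\Delta_{i^-}$. With (T3) for
$s_C$, this gives the first two assertions. The last follows from (T3) for $s$,
since $W\Delta_{i^+}\le w^{-w/2}\Delta_j$ for all $j\ge i+b$.
\end{proof}

\paragraph{Local networks.}
For a node $D$ at level $i+b$, build a capacitated graph $H_D$ as follows. Start
with $G[D]$, whose edges we call \emph{real}. Add one new vertex, a
\emph{terminal}, for each element of $\bigcup_CK(C)$, where $C$ ranges over the
large children of $D$. For each $v\in D$ and $j\in\{i^-,i^+\}$ such that $z_j(v)$
has a terminal, join $v$ to that terminal by a \emph{virtual} edge of capacity
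$\deg(v)/(W\Delta_j)$. Degrees always refer to $G$.

There are at most $2^g(w+2)\eu^{5W}\le4^g$ terminals. So
Theorem~\ref{thm:steiner} provides path distributions $\nu^D_{aa'}$ between them
with congestion at most $A:=c_0g$, for an absolute constant $c_0\ge1$. We call a
path drawn from $\nu^D_{aa'}$ a \emph{core}. It becomes a walk from $a$ to $a'$
in $G$ when each virtual edge is replaced by the corresponding path
$\pi(v,z_j(v))$. When we say that a core visits a vertex or uses an edge, we mean
the path in $H_D$.

\paragraph{Routes.}
A \emph{type} of a large child $C$ of $D$ is a pair of sequences, each of at most
$2Ww$ waypoints in $K(C)$. The first, the \emph{head}, leads from $z^-(C)$ to
some $a$. The second, the \emph{tail}, leads from some $a'$ to $z(D)$. The
terminals of $a$ and $a'$ must lie in one component of $H_D$. A type defines a
random walk in $G$, consisting of the head, a core drawn from $\nu^D_{aa'}$, and
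the tail. There are $2^{O(W^2w)}<2^{W^3}$ types.

For tame $s\in C$, the \emph{route menu} at $(s,i^-)$ has one option for each
type of $C$, and one more for the direct path $\pi(z^-(C),z(D))$. All of them
lead to level $i+b$.

\paragraph{Jumps.}
Let $s$ be tame, and let $D$ be its node at a marked level $j$. Let $D'$ be a
proper ancestor of $D$, at most $k$ generations above it. Consider a type of a
large child of $D'$ whose core visits $D$ with positive probability. Draw the
core conditioned on visiting $D$, and let $v$ be the last vertex of $D$ on it.
Follow $\pi(z(D),v)$, then the rest of the core, and then the tail. This is an
option that leads to $z(D')$, at the level of $D'$. The \emph{jump menu} at
$(s,j)$ consists of all such options, and has size at most
$k2^g2^{W^3}=2^{O(g)}$.

\subsection{Shared Routes and Their Cost}\label{sec:routes}

Fix a scenario and an orientation of each flow path. We construct itineraries for
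these orientations, and then repeat the argument for the reversed paths.

A \emph{phase} is a range of levels $[i_0,i_0+kb]\subseteq[0,I]$ with
$i_0\equiv o\pmod{kb}$. A good path $P$ \emph{takes part} in the phase if
$J(P)\ge i_0+kb$. Fix a phase. For $0\le\tau\le k$, the nodes at level
$i_0+\tau b$ have \emph{height} $\tau$. Let $F(C)$ be the total weight of the
paths that take part and have their source in $C$. From now on we consider only
nodes with $F(C)>0$.

For a node $D$ at level $j$ and a vertex $v\in D$, let $\kappa_D(v)$ be
$\deg(v)/\Delta_j$ plus the number of edges from $v$ to $V\setminus D$. Put
\[
\kappa(D):=\sum_{v\in D}\kappa_D(v),\qquad
h(D):=\sum_{v\in D}\kappa_D(v)\,\ell[z(D),v].
\]
Call $D$ \emph{saturated} if $F(D)\ge4^{-g}\kappa(D)$.

Let $C$ be a large node of height less than $k$, at level $i$ and with parent
$D$. We define a random walk $\sigma_C$ from $z^-(C)$ to $z(D)$, called its
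\emph{route}. If $D$ is not saturated, $\sigma_C$ is the direct path and has no
core. Otherwise, pick one of the paths $P$ counted by $F(C)$, with probability
$f_P/F(C)$. Pick integers $0\le p<W\Delta_{i^-}$ and $0\le p'<W\Delta_{i^+}$
uniformly. Then:
\begin{itemize}
\item the head is the level-$i^-$ shadow of $P$ up to $v_p$;
\item the core is drawn from $\nu^D_{aa'}$, where $a=z_{i^-}(v_p)$ and
$a'=z_{i^+}(v_{p'})$;
\item the tail is the level-$i^+$ shadow of $P$ up to $v_{p'}$ in reverse,
followed by steps $i^+,\dots,i+b-1$ of $P$.
\end{itemize}
These positions exist because $|P|\ge\Delta_{i+b}\ge W\Delta_{i^+}$. The head and
tail each have at most $Ww+2w^3\le2Ww$ waypoints. By Claim~\ref{clm:local}, they
form a type. So the law of $\sigma_C$ is a mixture of options in the route menu.

The \emph{overhead} of a route is its length minus the total length of the real
edges in its core. Let
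\[
Y:=\sum_{C\text{ large}}F(C)\,\E[\text{overhead of }\sigma_C]+\sum_Dh(D),
\]
where $C$ ranges over heights $0,\dots,k-1$ and $D$ over heights $1,\dots,k$.

\begin{lemma}\label{lem:routes}
The routes have the following properties.
\begin{enumerate}[(i)]
\item For every node $D$ of positive height and every edge $e$ of $H_D$, the sum
of $F(C)\Pr[\text{the core of $\sigma_C$ uses }e]$ over the large children $C$ of
$D$ is at most $A$ times the capacity of $e$.
\item The sum of $Y$ over all phases has expectation $O(mL/\log w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $D$ is saturated. It suffices to show that the demand
formed by the endpoints $(a,a')$ of the cores, weighted by $F(C)$, is feasible in
$H_D$. For each choice of $(P,p,p')$, go from $a$ to $v_p$ by a virtual edge,
follow $P$ to $v_{p'}$, and go to $a'$ by a virtual edge. This part of $P$ lies
in $D$ by Claim~\ref{clm:local}. Real edges have load at most $1$. The virtual
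edge for $(v,j)$ has load at most $\sum_{P\ni v}f_P/(W\Delta_j)$, which is within
its capacity.

(ii) We bound four contributions. First, the heads and tails contribute
$O(\sum_Pf_P\Gamma(P))$ over all phases, because each level is used a bounded
number of times. Lemma~\ref{lem:gamma} covers this term.

Second, by (i), the virtual edges contribute at most
\[
\frac AW\sum_{j\equiv o\pm w\ (\mathrm{mod}\ b)}\ \sum_{v\in V}
\frac{\deg(v)\,\ell[v,z_j(v)]}{\Delta_j}.
\]
Each level occurs in this sum with probability at most $2/b$. By
\eqref{eq:lambda} and $A=O(Wb)$, the expectation is $O(mL/\log w)$.

Third, fix $U$, $o$ and a marked level $j$, and condition on $z_j(v)$. By
Lemma~\ref{lem:partition}(i), a given edge at $v$ leaves the level-$j$ node of
$v$ with probability at most $\sum_{j'\ge j}2/\Delta_{j'}\le4/\Delta_j$. Summing
over all nodes $D$ at level $j$, with or without flow, we get
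\begin{equation}\label{eq:kappa}
\E\Bigl[\sum_Dh(D)\Bigr]\le5\Lambda_j\qquad\text{and}\qquad
\E\Bigl[\sum_D\kappa(D)\Bigr]\le\frac{10m}{\Delta_j}.
\end{equation}
The first bound and \eqref{eq:lambda} cover the terms $h(D)$.

Fourth, the direct paths into an unsaturated node $D$ at level $j$ contribute at
most $4^{-g}\kappa(D)\sum_C\ell[z^-(C),z(D)]$, where $C$ ranges over all large
children of $D$. This bound does not involve $f$. The sum has at most $2^g$
terms, and $\dist(z^-(C),z(D))\le8L\Delta_j$ by (T1). By \eqref{eq:kappa}, the
expected total over all nodes and levels is $O(2^{-g}L^2m)=O(m)$.
\end{proof}

For a node $C$ of height less than $k$ with parent $D$, define
\[
x(C):=\begin{cases}\E[\ell(\sigma_C)]+h(D)/F(D)&\text{if $C$ is large},\\
0&\text{if $C$ is small}.\end{cases}
\]
Let $R(C):=x(C)+R(D)$, with $R:=0$ at height $k$. Thus $R(C)$ estimates the cost
of finishing the phase from $C$ by routes alone. Define the threshold
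\[
\theta(D):=W\,R(D)/k.
\]
It does not increase when we pass from a node to its parent. A large node $C$
with parent $D$ is \emph{light} if $x(C)\le\theta(D)$, and \emph{heavy}
otherwise.

For a path $P$ that takes part, let $R_P$ be the value of $R$ at the height-$0$
node of its source. Lemma~\ref{lem:routes}(i) gives
\begin{equation}\label{eq:X}
X:=\sum_Pf_PR_P=\sum_CF(C)x(C)\le Y+Ak\,\ell(E).
\end{equation}
Moreover, $\theta(D)\le WR_P/k$ whenever $D$ contains the source of $P$. Summing
over heights $1,\dots,k$,
\begin{equation}\label{eq:theta}
\sum_DF(D)\theta(D)\le WX.
\end{equation}

Call an outcome of $\sigma_C$ \emph{short} if its length is at most $2x(C)$. Put
$y(C):=\E[\ell(\sigma_C)\cdot\mathbf{1}(\sigma_C\text{ is short})]$, so that
$y(C)\le x(C)$.

\begin{claim}\label{clm:routemove}
For every large $C$, the route menu has a move of cost $4y(C)$ that uses $O(W^3)$
bits.
\end{claim}

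\begin{proof}
By Markov's inequality, $\sigma_C$ is short with probability at least $1/2$. It
is both short and longer than $4y(C)$ with probability at most $1/4$. Hence
$\Pr[\ell(\sigma_C)\le4y(C)]\ge1/4$, and the same holds for some option in the
mixture.
\end{proof}

\subsection{Overlapping Routes Yield Jumps}\label{sec:jumps}

For $0\le\tau<k$ and $e\in E$, define
\[
\lambda_\tau(e):=\sum_{C\text{ light, of height }\tau}
F(C)\,\Pr[\sigma_C\text{ is short and its core uses $e$ as a real edge}].
\]
By Lemma~\ref{lem:routes}(i), $\lambda_\tau(e)\le A$. Call $e$
\emph{$\tau$-busy} if $\sum_{\tau'\ge\tau+q}\lambda_{\tau'}(e)\ge k$. For a node
$D$ of height $\tau+1$, let $M(D)$ be the total length of the $\tau$-busy edges
of $G[D]$. Call $D$ \emph{open} if it is saturated and
\[
M(D)>\frac{F(D)\theta(D)}{AW^3}.
\]
The next two lemmas form the heart of the proof. Routes into nodes that are not
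open cost little in total, and open nodes offer jumps.

\begin{lemma}\label{lem:closed}
The sum of $F(C)y(C)$ over all light nodes $C$ whose parent is not open is at
most $Y+2k\,\ell(E)+X/W^2$.
\end{lemma}

\begin{proof}
The overheads contribute at most $Y$. The real edges contribute
\[
\sum_{\tau<k}\ \sum_D\ \sum_{e\in G[D]}\ell(e)\lambda_\tau(e),
\]
where $D$ ranges over the saturated nodes of height $\tau+1$ that are not open.
Fix $e$, and let $\tau_0$ be the least $\tau$ for which $e$ is not $\tau$-busy.
Then $\sum_{\tau\ge\tau_0}\lambda_\tau(e)\le qA+k\le2k$. So the terms in which
$e$ is not $\tau$-busy add up to at most $2k\,\ell(E)$. By \eqref{eq:theta}, the
other terms add up to at most
$A\sum_DM(D)\le\sum_DF(D)\theta(D)/W^3\le X/W^2$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $D$ be an open node with a light child. Then its jump menu has a move of cost
$O(W^{13})\,\theta(D)$ that uses $O(g)$ bits. The move gains at least $q$ in
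height and stays within the phase.
\end{lemma}

\begin{proof}
Let $D$ have height $\tau+1$. Let $\mu$ be the sum of the measures
$F(C')\cdot\mathrm{law}(\sigma_{C'})$ over the large nodes $C'$ of heights
$\tau+q,\dots,k-1$, restricted to the outcomes whose core visits $D$. For each
such outcome, the parent $D'$ of $C'$ meets $D$, and is therefore an ancestor of
$D$.

\emph{Many outcomes have small length.} A short outcome of a light $C'$ has
length at most $2x(C')\le2\theta(D')\le2\theta(D)$. Let $\Phi$ be the
$\mu$-measure of these outcomes. Counting only their real edges in $G[D]$, we get
\[
2\theta(D)\,\Phi\ge\sum_{e\in G[D]}\ell(e)\sum_{\tau'\ge\tau+q}\lambda_{\tau'}(e)
\ge kM(D).
\]
Since $D$ is open, $M(D)>0$. It follows that $\theta(D)>0$ and
\begin{equation}\label{eq:phi}
\Phi\ge\frac{kF(D)}{2AW^3}.
\end{equation}

\emph{Few outcomes are hard to reach.} Let the \emph{exit} of an outcome be the
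last vertex $v$ of $D$ on its core. The core ends at a terminal. So it continues
from $v$ along a real edge that leaves $D$, or along one of the at most two
virtual edges at $v$. In each $H_{D'}$, these edges have total capacity at most
$\kappa_D(v)$. There are at most $k$ ancestors $D'$ in the phase, so
Lemma~\ref{lem:routes}(i) gives
\begin{equation}\label{eq:exit}
\mu(\text{the exit is }v)\le kA\,\kappa_D(v)\qquad\text{for all }v\in D.
\end{equation}
The $\mu$-integral of $\ell[z(D),v]$ is therefore at most $kA\,h(D)$. As $D$ has
a light child, $h(D)\le F(D)\theta(D)$. By Markov's inequality, the outcomes with
$\ell[z(D),v]>4A^2W^3\theta(D)$ have measure at most $kF(D)/(4AW^3)$.

\emph{Choosing an option.} Turn each outcome into a walk that follows
$\pi(z(D),v)$ and then continues along the outcome from its exit $v$. By
\eqref{eq:phi} and the last bound, the outcomes for which this walk has length at
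most $(4A^2W^3+2)\theta(D)=O(W^{13})\,\theta(D)$ have measure at least
$kF(D)/(4AW^3)$. By \eqref{eq:exit} and saturation, $\mu$ has total mass at most
$kA\,\kappa(D)\le kA4^gF(D)$. So these outcomes form a fraction at least
$4^{-g}/(4A^2W^3)=2^{-O(g)}$ of $\mu$.

Conditioned on $C'$ and on the type, the walk is distributed exactly as an option
in the jump menu. One of these options therefore succeeds with probability
$2^{-O(g)}$. It leads to a height between $\tau+q+1$ and $k$.
\end{proof}

\subsection{The Itineraries}

\begin{proof}[Proof of Proposition~\ref{prop:core}(b)]
Let $P$ be an oriented good path. Outside the phases in which $P$ takes part, its
itinerary uses its own steps. Inside such a phase, suppose that it has reached
height $\tau<k$. Let $C$ be the node of its source at this height, and let $D$ be
the parent of $C$. To \emph{take the route} means to take $w$ steps of $P$ and
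then the move of Claim~\ref{clm:routemove}; this leads to height $\tau+1$. The
itinerary follows the first rule that applies.
\begin{enumerate}[(1)]
\item If $C$ is small, take $b$ steps of $P$.
\item If $R(C)\le R_P/W^2$, take the route.
\item If $C$ is heavy, take $b$ steps of $P$.
\item If $D$ is not open, take the route.
\item Otherwise, take the route and then the jump of Lemma~\ref{lem:open}.
\end{enumerate}
Note that $C$ is light under rules (4) and (5).

\emph{Bits.} At most $(k+1)b$ steps lie outside the phases in which $P$ takes
part. They use $O(w^{133})=O(L/w)$ bits. Rule (1) applies at most $(\log n)/g$
times over all phases, for $O(w^3bL/g)=O(L/w^2)$ bits.

Under rule (3) we have $R(C)>(1+W/k)R(D)$ and $R_P/W^2<R(C)\le R_P$. So it
applies at most $1+2\ln W/\ln(1+W/k)=O(k\log W/W)$ times per phase. There are at
most $I/(kb)$ phases, so rule (3) uses $O(w^3L\log W/W)=O(L/w)$ bits.

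Taking a route uses $O(w^4+W^3)=O(b/W)$ bits and happens at most $I/b$ times. A
jump uses $O(g)$ bits and happens at most $I/(bq)$ times. In total, the itinerary
uses $O(L/w)$ bits.

\emph{Cost.} The steps cost at most $2\Gamma(P)$. Consider the other moves within
one phase. The routes under rule (2) cost at most $4\sum x(C)$, summed over the
nodes where that rule applies. This is at most $4R(C)$ for the first such node,
and hence at most $4R_P/W^2$. Rule (5) applies at most $k/q$ times, each time at
cost
\[
4y(C)+O(W^{13})\,\theta(D)=O(W^{13})\,\theta(D)=O(W^{14})\,R_P/k.
\]
So it also costs $O(R_P/W^2)$ in total. Weighted by $f$, rules (2) and (5) thus
cost $O(X/W^2)$. Rule (4) is covered by Lemma~\ref{lem:closed}. By \eqref{eq:X},
the routes and jumps of the phase have total weighted cost
\[
O\bigl(Y+k\,\ell(E)+X/W^2\bigr)=O\bigl(Y+Ak\,\ell(E)/W^2\bigr)
=O\bigl(Y+kb\,\ell(E)/W\bigr).
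\]
Sum over the at most $I/(kb)$ phases and take expectations. By
Lemmas~\ref{lem:gamma} and~\ref{lem:routes}(ii), and since $\E[\ell(E)]\le m$,
the itineraries have expected weighted cost $O(mL/\log w+mL/W)=O(mL/\log w)$.
Lemma~\ref{lem:itinerary} with $B=O(L/w)$ completes the proof.
\end{proof}

\section{The Tradeoff Between List Size and Congestion}\label{sec:tradeoff}

It remains to prove Theorem~\ref{thm:tradeoff}.

\subsection{Lower Bounds}

For polynomial $\alpha$, the lower bound is the theorem of~\cite{HKL07}. We also
use series-parallel graphs, and give a proof that makes the dependence on
$\alpha$ explicit.

\begin{lemma}\label{lem:lower}
For all $n\ge2$ and $\alpha\ge4$, we have
$\rho(n,\alpha)=\Omega(1+\log n/\log\log\alpha)$.
\end{lemma}

\begin{proof}
Let $K:=\lceil32\ln(2\alpha)\rceil$. Let $G_0$ be a single edge. Let $G_i$
consist of $2K$ \emph{bundles} in series, where a bundle is two copies of
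$G_{i-1}$ in parallel. Then $G_i$ has $(4K)^i$ edges and can carry $2^i$ units of
flow between its two ends. We show that every $\alpha$-sparse system $\cP$ for
$G_h$ has ratio at least $h/16$.

In each bundle at every depth of $G_h$, select one of the two copies
independently and uniformly. Call $G_h$ itself \emph{hot}, and call the selected
copies in the bundles of a hot copy hot as well. There are $(2K)^{h-i}$ hot
copies of $G_i$. Give hot edges length $1$ and all others length $0$, so
$\ell(E)=(2K)^h$. In each hot copy of $G_i$ with $i\ge1$, place a demand of
$2^{i-1}$ from its left end to the vertex between its $K$th and $(K+1)$st
bundles. Route it through the unselected copies in the first $K$ bundles.
Different demands use disjoint sets of edges, so this flow is feasible.

Condition on a given copy of $G_i$ being hot. Let $N_i$ be the length of a fixed
simple path inside it between its ends. Then $N_0=1$, and $N_i$ is a sum of $2K$
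independent copies of $\xi N_{i-1}$, where $\xi$ is an independent fair bit.
Hence $\E[N_i]=K^i$, and by induction
$\E[N_i^2]\le K^{2i}+K\,\E[N_{i-1}^2]\le2K^{2i}$.

Any path for the demand of this copy crosses all of its first $K$ bundles or all
of its last $K$ bundles. So its length is at least a sum of $K$ independent
copies of $\xi N_{i-1}$. By Lemma~\ref{lem:tails}(ii), this sum is at most
$K^i/4$ with probability at most $\eu^{-K/32}\le1/(2\alpha)$. Thus the shortest
listed path has expected length at least $K^i/8$, and
\[
\E[\cost(\cP;\ell,f)]\ge\sum_{i=1}^h(2K)^{h-i}\,2^{i-1}\,\frac{K^i}8
=\frac h{16}\,\ell(E).
\]
By Lemma~\ref{lem:dual}, the ratio is at least $h/16$.

Take the largest $h\ge1$ with $2(4K)^h+1\le n$. Subdivide each edge once to make
the graph simple, and add a pendant path to reach $n$ vertices. Since
$\log K=O(\log\log\alpha)$, the lemma follows. If there is no such $h$, the
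trivial bound $\rho(n,\alpha)\ge1$ suffices.
\end{proof}

\subsection{Upper Bounds}

We handle arbitrary capacities by the standard device of grouping pairs according
to their bottleneck capacity.

\begin{lemma}\label{lem:capacities}
Suppose that every multigraph with $n^9$ edges has an $\alpha$-sparse
$\rho$-competitive path system. Then $\rho(n,\alpha)\le40\rho$.
\end{lemma}

\begin{proof}
For each pair, fix a \emph{widest} path, that is, one whose least capacity
$\gamma(s,t)$ is as large as possible. Put the pair in class $j\in\mathbb{Z}$ if
$n^j\le\gamma(s,t)<n^{j+1}$. The edges of capacity at most $\gamma(s,t)$ separate
$s$ from $t$. So in a feasible demand, each pair of class $j$ asks for at most
$n^{j+3}$, and the whole class asks for at most $n^{j+5}$.

Form $G^j$ by deleting the edges with $c_e<n^{j-2}$ and giving the others
capacity $\min\{c_e,n^{j+5}\}$. In a feasible flow, the paths through deleted
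edges have total weight at most $n^j$. Move those of class $j$ to their widest
paths. This routes the class-$j$ demand in $G^j$ with congestion at most $2$.
Rounding the capacities down to multiples of $n^{j-2}$ raises this to at most
$4$.

In units of $n^{j-2}$, each component of $G^j$ is now a multigraph with at most
$n^9$ edges. Pad it with a pendant path, and use the assumed system for its pairs
of class $j$. The total load on an edge $e$ is at most
$4\rho\sum_{j:\,n^{j-2}\le c_e}\min\{c_e,n^{j+5}\}\le40\rho\,c_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound we may assume that
$n$ is large, since one widest path per pair is $n^4$-competitive. By
Lemma~\ref{lem:capacities}, it suffices to consider a multigraph with $n^9$
edges.

If $\log\alpha\le\log^2n$, apply Theorem~\ref{thm:main}. The lists have size
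$n^{9+o(1)}\le\alpha$, and the ratio is
$O(\log n/\log\log n)=O(\log n/\log\log\alpha)$.

Otherwise, let $w$ be the largest power of $2$ not exceeding
$\min\{(\log\alpha)^{1/8},n\}$. Apply Corollary~\ref{cor:multi} with part (a) of
Proposition~\ref{prop:core}. Here $m=3n^{18}$, so $w$ is in the allowed range and
$w^3L=O((\log\alpha)^{7/8})$. The lists therefore have size at most $\alpha$, and
the ratio is $O(L/\log w)=O(1+\log n/\log\log\alpha)$.
\end{proof}

\section{Conclusions}

Adapting the rates on polynomially many fixed paths improves the worst-case ratio
of oblivious routing by a factor of $\Theta(\log\log n)$. Two questions remain.

The first is whether such paths can be found in polynomial time. Our proof
applies the minimax theorem to a game in which we do not know how to compute a
best response for the adversary.

The second concerns shorter lists. For bounded-degree graphs with unit capacities
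and $\log^cn$ paths per pair, where $c>3$, Theorem~\ref{thm:sample} gives ratio
$O(\log n)$. Can lists this short achieve $o(\log n)$?

\end{document}
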